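\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\KT}{{\cal K}{\cal T}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\def\theequation{\arabic{section}.\arabic{equation}}

\title{The final temperature of $f(R)$ cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the thermal view of scalar-tensor gravity, general relativity is the state of zero temperature. We determine the final temperature of expanding universes of Bianchi types I--VIII in $f(R)$ gravity with non-negative potential, allowing general matter and either sign of $\dot R$. It is controlled by the high-curvature limit of $(Rf'-2f)/(\sqrt{R}f')$. Whenever this limit exists, we obtain a necessary and sufficient condition for all these universes to cool to zero. The borderline theories are $f\simeq\alpha R^2-\beta R^{3/2}$, which have attractors of finite nonzero temperature. For Starobinsky gravity, and for any theory with a Minkowski vacuum, we also derive the late-time cooling law and decide when Einstein cosmology is recovered.
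\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Despite its experimental record, there are good reasons to modify general relativity (GR). Quantum corrections add terms quadratic in the curvature to the action \cite{Stelle}, one such term drives a successful model of inflation \cite{Starobinsky80}, and the late acceleration of the universe might have a gravitational origin. Metric $f(R)$ gravity is the simplest setting for all three ideas \cite{SF,DT}. It is a Brans-Dicke theory with scalar field $\phi=f'(R)$, and it reduces to GR when $\phi$ is constant. Whether the cosmic expansion drives a scalar-tensor theory to this state is a long-standing question \cite{DN}.

The thermal view of scalar-tensor gravity recasts the question as one of relaxation to equilibrium \cite{FC18,FG21,FG25}. Faraoni and Novoa Cattivelli \cite{FN} applied it to Friedmann-Lema\^itre-Robertson-Walker (FLRW) universes in $f(R)$ gravity, under the restriction $\dot R<0$. From the sign of the source in the equation for the temperature, they concluded that gravity is heated if $f$ grows more slowly than $R^2$ and cooled if it grows faster. The sign of one term does not determine the final state, however, and $\dot R$ need not keep its sign. The final state for general $f$ was therefore left open.

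Several special cases are understood. Giusti and Fiore \cite{GF} proved cooling to GR for flat, vacuum FLRW universes in Brans-Dicke theory with a quadratic potential. Global phase space analyses of flat FLRW models exist for $R+\alpha R^2$ \cite{ACU}, for $R^2$ with a perfect fluid \cite{ALM}, and for $R+\alpha R^n$ \cite{CS}. The closest general result is due to MacNay \cite{MacNay}, who transferred to $f(R)$ gravity the no-hair arguments of Wald \cite{Wald83} and Rendall \cite{Rendall04}. It gives the late-time limit of Bianchi I--VIII solutions, assumed to exist globally, when the Einstein frame potential is strictly positive and confining. This hypothesis excludes Starobinsky gravity, all power laws, and every solution in which $\phi$ runs away. Reference~\cite{MacNay} also proves accelerated expansion for some flat FLRW runaways.

Here we treat general $f$, general matter, and all of these Bianchi types at once. The deciding quantity is
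\be
\lambda(R)\equiv\frac{Rf'(R)-2f(R)}{\sqrt{R}\,f'(R)}\,,
\label{lambda}
\ee
through its high-curvature limit $\ell$. Theorem~\ref{thm1} lists the possible fates of an expanding universe and gives the final temperature in each. Corollary~\ref{cor1} is the resulting necessary and sufficient condition for cooling, whose main part is $\ell\le0$. Theorem~\ref{thm2} gives the rate of cooling near a Minkowski vacuum and shows that zero temperature need not mean Einstein cosmology. As in Refs.~\cite{Wald83,Rendall04}, we start from the monotonicity of the Einstein frame Hubble function. The additional tools are a monotone quantity in the Jordan frame and estimates for the temperature along runaway solutions.

Let us recall the formalism. We use the conventions of Ref.~\cite{WaldBook} with $G=c=1$. When $\nabla^a\phi$ is timelike and future-directed, the effective stress-energy tensor of $\phi$ is that of a dissipative fluid. The product of its conductivity and temperature is \cite{FG21}
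\be
\KT=\frac{\sqrt{-\nabla^c\phi\nabla_c\phi}}{8\pi\phi}\,.
\label{KT}
\ee
For a past-directed gradient, Eckart's temperature changes sign and its thermodynamic meaning is doubtful \cite{GGF}. The scalar (\ref{KT}) remains well defined, and in a homogeneous universe $8\pi\KT$ is the fractional rate of change of the gravitational coupling $1/\phi$. We take (\ref{KT}) as the definition of $\KT$ for both orientations, and we say that gravity \emph{cools} if $\KT\to0$. This quantity depends on the conformal frame \cite{JK}; it always refers here to the Jordan frame.

Section~\ref{sec:2} sets up the equations and the basic estimates, and Sec.~\ref{sec:3} treats general $f$. Sections~\ref{sec:4} and~\ref{sec:5} turn to power-law, polynomial, and Starobinsky gravity.

\section{$f(R)$ gravity}
\label{sec:2}

With $\phi=f'(R)$ and $V(\phi)=Rf'-f$, the field equations and their trace are \cite{SF,DT}
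\be
\phi\,G_{ab}=8\pi T_{ab}+\nabla_a\nabla_b\phi-g_{ab}\Box\phi-\frac V2\,g_{ab}\,,\qquad
3\Box\phi=8\pi T+2f-Rf'\,.
\label{field}
\ee
A prime denotes the derivative of a function with respect to its argument, so that $V'(\phi)=R$. We assume throughout:

\begin{itemize}
\item[(F)] $f$ is of class $C^3$ on an interval $I=(R_-,R_+)$ with $0<R_+\le\infty$, on which $f'>0$, $f''>0$, and $V\ge0$.
\end{itemize}
Then $\phi$ ranges over an interval $J=(\phi_-,\phi_+)$. The potential is strictly convex and has at most one zero. If $0\in I$, the condition $V\ge0$ is equivalent to $f(0)\le0$. A second condition will turn out to be necessary for cooling:
\begin{itemize}
\item[(W)] $V\to\infty$ at each endpoint of $J$ that is neither $0$ nor $\infty$.
\end{itemize}

Consider a spatially homogeneous solution of Bianchi type I--VIII, a class that includes the flat and open FLRW universes. Let $t$ be the proper time along the normal to the homogeneous slices, $a$ the mean scale factor, $\Theta=3H=3\dot a/a$, and $\sigma^2=\sigma_{ab}\sigma^{ab}/2$ the shear scalar. For these types the spatial curvature satisfies ${}^{(3)}\!R\le0$ \cite{Wald83}. The energy density $\rho$ and the mean pressure $P$ are those measured by normal observers, and we require:
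\begin{itemize}
\item[(M)] $-\rho/3\le P\le\rho$. Moreover, the solution extends past any finite time up to which $H$ and $\dot\phi$ are bounded and $\phi$ stays in a compact subset of $J$.
\end{itemize}
The inequalities follow from the strong and dominant energy conditions, and they allow tilt and anisotropic stresses. The second requirement says that matter forms no singularity of its own. It holds in vacuum and for any finite mixture of non-tilted fluids with $P_i=w_i\rho_i$ and constant $w_i\in[-1/3,1]$. Indeed, the constraint (\ref{con}) below bounds the shear. The spatial metric in an invariant frame, its inverse, and $\rho_i\propto a^{-3(1+w_i)}$ then stay bounded on finite intervals, and the continuation theorem for ordinary differential equations applies.

Define
\be
y=\frac{\dot\phi}{\phi}\,,\qquad h=H+\frac y2\,,\qquad \mu=\frac{8\pi\rho}{\phi}\,,\qquad p=\frac{8\pi P}{\phi}\,,\qquad \kappa=-\frac{{}^{(3)}\!R}{2}\,,
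\ee
\be
E=\mu+\sigma^2+\kappa\,,\qquad D=\frac{\mu+p}{2}+\sigma^2+\frac\kappa3\,.
\ee
Thus $8\pi\KT=|y|$, and (M) gives $0\le E/3\le D\le E$ and $|\mu-3p|\le2E$. The field equations imply (Appendix~\ref{app})
\begin{align}
3H(H+y)&=3h^2-\frac34y^2=\frac{V}{2\phi}+E\,,\label{con}\\
\dot y&=-\Big(3h-\frac y2\Big)y+\frac{Rf'-2f}{3f'}+\frac{\mu-3p}{3}\,,\label{heat}\\
\dot h&=\frac{hy}{2}-\frac34y^2-D\,,\label{hdot}\\
\dot E&=-6HD-y\,(\mu+2\sigma^2)\,.\label{Edot}
\end{align}
For $y<0$, Eq.~(\ref{heat}) is the heat equation of Ref.~\cite{FN}.

It is useful to have these equations in the Einstein frame as well. Introduce the time $\eta$ by $d\eta=\sqrt\phi\,dt$, and set
\be
\chi=\ln\phi\,,\quad U(\chi)=\frac{V}{\phi^2}\,,\quad \cH=\frac{h}{\sqrt\phi}\,,\quad \cE=\frac E\phi\,,\quad \cD=\frac D\phi\,,\quad \Sigma=\frac{\mu-3p}{3\phi}\,.
\ee
Regarding $\chi$, $\cH$, and $\cE$ as functions of $\eta$, we have $U'(\chi)=(2f-Rf')/f'^2$, $|\Sigma|\le2\cE/3$, and
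\begin{align}
3\cH^2&=\tfrac34\chi'^2+\tfrac12U+\cE\,,\label{Econ}\\
\chi''&=-3\cH\chi'-\tfrac13U'+\Sigma\,,\label{KG}\\
\cH'&=-\tfrac34\chi'^2-\cD\,,\label{Hprime}\\
\cE'&=-6\cH\cD-\tfrac32\Sigma\chi'\,.\label{Eprime}
\end{align}

We call a universe \emph{expanding} if $h>0$ at the initial time $t_0$, where $\eta=0$. By Eq.~(\ref{con}), this is the case whenever $H(t_0)>0$. A subscript $0$ denotes initial values, and $[t_0,t_+)$ is the maximal interval of existence. Expanding universes obey four estimates.

First, Eqs.~(\ref{Econ}) and (\ref{Hprime}) give $-3\cH^2\le\cH'\le0$. Hence
\be
\big(\cH_0^{-1}+3\eta\big)^{-1}\le\cH\le\cH_0\,,\qquad \int\big(\chi'^2+\cE\big)\,d\eta<\infty\,,
\label{est1}
\ee
and $\cH$ decreases to a limit $\cH_\infty\ge0$.

Second, since $h$ stays positive, the constraint yields
\be
|y|\le2h\le2\cH_0\sqrt\phi\,,\qquad V\le6\cH_0^2\phi^2\,,\qquad H\ge0\,,\qquad -y\le H\,.
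\label{est2}
\ee

Third, inserting $-y\le H$ in Eq.~(\ref{Edot}) and using $\mu+3p\ge0$ gives $\dot E\le-H(2\mu+3p+4\sigma^2+2\kappa)\le-HE$. Therefore, for every $f$ and either sign of $y$,
\be
aE\ \text{ is non-increasing, and in particular }\ E\le E_0\,.
\label{est3}
\ee

Fourth, if (W) holds, then
\be
\eta\to\infty\ \text{ as }\ t\to t_+\,,\qquad \int_{t_0}^{t_+}h\,dt=\int_0^\infty\cH\,d\eta=\infty\,.
\label{est4}
\ee
To see this, suppose that $\eta$ is bounded. Then $\chi$ is bounded, because $|\chi'|\le2\cH_0$. By (\ref{est2}) and (W), $\phi$ stays in a compact subset of $J$. It follows that $t_+$ is finite and that $H$ and $\dot\phi$ are bounded, contradicting (M). The divergence of the integral follows from (\ref{est1}).

\section{Thermal view of homogeneous cosmology in general $f(R)$ gravity}
\label{sec:3}

We assume (W) until the last part of Sec.~\ref{sec:3C}. We first show that $\phi$ always has a limit, and then find the temperature that goes with each limit.

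\subsection{Convergence of the scalar field}
\label{sec:3A}

Equation~(\ref{Eprime}) gives $|\cE'|\le8\cH\cE$. Both $\cE$ and $\cE'$ are then integrable, so $\cE\to0$.

Suppose that $\eta_n\to\infty$ and $\chi(\eta_n)\to\bar\chi$, with $e^{\bar\chi}\in J$. Since $\chi'$ is bounded, Eq.~(\ref{KG}) bounds $\chi''$ uniformly on intervals of a fixed length around the $\eta_n$. The integrability of $\chi'^2$ then forces $\chi'(\eta_n)\to0$, and the constraint gives
\be
U(\bar\chi)=6\cH_\infty^2\,.
\label{level}
\ee

We also need a bound on the distance that $\chi$ can travel against friction. If $U'(\chi)\ge0$ for $\eta_1\le\eta\le\eta_2$, then $u=\max(\chi',0)$ satisfies $u'\le-3\cH_\infty u+|\Sigma|$ almost everywhere. Integration gives
\be
3\cH_\infty\big[\chi(\eta_2)-\chi(\eta_1)\big]\le|\chi'(\eta_1)|+\int_{\eta_1}^\infty|\Sigma|\,d\eta\,.
\label{friction}
\ee
If instead $U'\le0$, the same bound holds for $-\chi$.

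Assume now that $\chi$ has no limit, finite or infinite, and choose $\chi_1<\chi_2$ strictly between its lower and upper limits. By Eq.~(\ref{level}), $U=6\cH_\infty^2$ on all of $[\chi_1,\chi_2]$. Because $V$ has at most one zero, $\cH_\infty>0$. The field crosses this interval from left to right at arbitrarily late times. On these crossings the left-hand side of (\ref{friction}) is a fixed positive number, while the right-hand side tends to zero. This contradiction shows that $\phi$ has a limit. By (\ref{est2}) and (W), the limit lies in $J$ or equals $0$ or $\infty$.

If $\phi\to\phi_*\in J$, then $t_+=\infty$ and $\chi'\to0$. Equation~(\ref{KG}) shows that $\chi''$ tends to $-U'(\ln\phi_*)/3$, which must therefore vanish. Thus $R\to R_*$ with $R_*f'(R_*)=2f(R_*)$. Moreover $y\to0$, $E\to0$, and $H^2\to V(\phi_*)/(6\phi_*)=R_*/12$.

If $\phi\to0$, then again $t_+=\infty$, and (\ref{est2}) gives $y\to0$ and $H\to0$. It also gives $V=O(\phi^2)$ as $\phi\to0$. By convexity $V/\phi\le V'(\phi)\le V(2\phi)/\phi$, so $R\to0$. This case therefore requires $R_-=0$.

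\subsection{Runaway solutions}
\label{sec:3B}

There remains the case $\phi\to\infty$. Here $R\to R_+$, and $V/\phi\to R_+$ by l'H\^opital's rule. Since $h^2\ge V/(6\phi)$, the function $h$ is bounded below by a positive constant at late times, and $h\to\infty$ if $R_+=\infty$. Also, $y$ is positive at times arbitrarily close to $t_+$. In terms of the function (\ref{lambda}),
\be
\frac V\phi=\frac{R+\lambda\sqrt R}{2}\,,\qquad
\Big|\,\dot y+\Big(3h-\frac y2\Big)y-\frac{\lambda\sqrt R}{3}\Big|\le\frac{2E}{3}\,.
\label{run}
\ee
For $y\ge0$ we have $2h\le3h-y/2\le3h$. All limits of $\lambda$ below are taken as $R\to R_+$, and $\ell=\lim\lambda$ when this exists in $[-\infty,\infty]$.

\emph{An upper bound.} Let $\lambda_+=\max(\lambda,0)$. When $\lambda>0$, Eq.~(\ref{run}) gives $h^2\ge R/12$. Hence, whenever $y>0$,
\be
\dot y\le-2h\left(y-\frac{\lambda_+}{\sqrt3}-\frac{E}{3h}\right).
\label{upper}
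\ee
Suppose that $\limsup\lambda<\infty$. By (\ref{est3}), (\ref{est4}), and (\ref{upper}), $y$ is bounded above. Then $\phi$ grows at most exponentially, so $t_+=\infty$. The inequality $H(H+y)\ge V/(6\phi)$ now keeps $H$ above a positive constant. Therefore $a\to\infty$, and $E\to0$ by (\ref{est3}). Using (\ref{upper}) once more, we find
\be
t_+=\infty\,,\qquad E\to0\,,\qquad \limsup y\le\frac{\limsup\lambda_+}{\sqrt3}\,.
\label{upper2}
\ee

\emph{The case $\limsup\lambda\le0$.} Here $\limsup y\le0$, and negative values of $y$ remain to be controlled. Let $t$ be a late time with $y(t)<0$, and let $t_1<t$ be the first time at which the field took the value $\phi(t)$. Then $y(t_1)\ge0$, and $t_1\to\infty$ as $t\to\infty$. Since $\cH$ is non-increasing and $\phi$ is the same at the two times, $h(t)\le h(t_1)$. Subtracting the two constraints (\ref{con}) eliminates $V$ and leaves
\be
y(t)^2\le y(t_1)^2+\tfrac43E(t_1)\,.
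\ee
The right-hand side tends to zero by (\ref{upper2}), so $y\to0$.

\emph{The case $\liminf\lambda>0$ with $R_+=\infty$.} Fix $0<\lambda_0<\liminf\lambda$. For large $R$ we have $f>0$, and so $V/\phi\le R$. At late times with $0\le y\le\lambda_0/6$, the constraint then gives $h^2\le R/4$, and Eq.~(\ref{run}) gives
\be
\dot y\ge h\left(-\frac{\lambda_0}{2}+\frac{2\lambda_0}{3}-\frac{2E_0}{3h}\right)\ge\frac{\lambda_0}{12}\,h\,.
\ee
Once $y$ is positive at such a late time, it cannot return to zero. By (\ref{est4}) it rises above $\lambda_0/6$, and it stays there. In particular, $y\to\infty$ if $\ell=\infty$.

If $0<\ell<\infty$, then $y$ is bounded by (\ref{upper2}), and the constraint gives $h^2/R\to1/12$. With $dN=h\,dt$, Eq.~(\ref{run}) becomes
\be
\frac{dy}{dN}=-3y+\frac{2\ell}{\sqrt3}+o(1)\,.
\ee
Since $N\to\infty$, it follows that $y\to2\ell/(3\sqrt3)$.

\emph{The case $R_+<\infty$.} Now $\lambda\sqrt R=2V/\phi-R\to R_+$, so $\ell=\sqrt{R_+}$ and (\ref{upper2}) applies. At late times $\dot y>0$ wherever $y=0$, so $y$ is eventually positive. Then
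\be
\dot y=\frac{R_+}{3}-g(y)+o(1)\,,\qquad g(y)=\Big(3\hat h-\frac y2\Big)y\,,\qquad \hat h=\sqrt{\frac{y^2}{4}+\frac{R_+}{6}}\,.
\ee
The function $g$ is strictly increasing, because $g'=3\hat h-y+3y^2/(4\hat h)>0$. It equals $R_+/3$ at $y=\sqrt{R_+/12}$, which is therefore the limit of $y$.

\subsection{The cooling criterion}
\label{sec:3C}

Let us see when runaway solutions exist. If $Rf'\le2f$ near $R_+$, then $U$ is positive and non-decreasing at large $\chi$. A runaway would have $\cH_\infty>0$, and (\ref{friction}) would bound $\chi$ from above. Hence there is none.

Conversely, let $\phi_+=\infty$ and $\liminf\lambda>0$. Choose $R_1>0$ and $E_1>0$ such that $\lambda\sqrt R\ge2E_1$ for $R\ge R_1$, and consider expanding initial data with
\be
R>R_1\,,\qquad y>0\,,\qquad E<E_1\,.
\label{open}
\ee
At a first zero of $y$, Eqs.~(\ref{heat}) and (\ref{est3}) would give $\dot y>0$, which is impossible. So $R$ increases forever. There is no root of $Rf'=2f$ above $R_1$, and hence $\phi\to\infty$.

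The conditions (\ref{open}) are open. They can be met in each Bianchi type by taking zero shear, a large spatial metric, and little or no non-tilted matter, with $H$ fixed by Eq.~(\ref{con}). In vacuum the last term of Eq.~(\ref{heat}) is absent, and the construction needs only $Rf'>2f$ near $R_+$. It never involves the lower end of $I$.

We have proved the following.

\begin{theorem}\label{thm1}
Assume {\rm(F)}, {\rm(W)}, and {\rm(M)}. Every expanding universe of Bianchi type I--VIII has exactly one of three fates.
\begin{itemize}
\item[(a)] The field freezes at a value in $J$. Then $t_+=\infty$, $\KT\to0$, $E\to0$, $R\to R_*$, and $H\to\sqrt{R_*/12}$, where $R_*\ge0$ solves $Rf'=2f$.
\item[(b)] $\phi\to0$. Then $t_+=\infty$, and $\KT$, $H$, and $R$ tend to zero. This requires $R_-=0$ and $V=O(\phi^2)$ as $\phi\to0$.
\item[(c)] $\phi\to\infty$. If $\limsup\lambda\le0$, then $t_+=\infty$ and $\KT\to0$. If $\liminf\lambda>0$, then $\liminf\KT>0$. If $\ell$ exists, the final temperature does not depend on the matter, the Bianchi type, or the initial data:
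\be
\lim_{t\to t_+}\KT=
\begin{cases}
\dfrac{\max(\ell,0)}{12\sqrt3\,\pi} & \text{if } R_+=\infty\,,\\[3mm]
\dfrac{\sqrt{R_+}}{16\sqrt3\,\pi} & \text{if } R_+<\infty\,.
\end{cases}
\label{final}
\ee
\end{itemize}
Fate {\rm(c)} does not occur if $\phi_+<\infty$, or if $Rf'\le2f$ near $R_+$. If $\phi_+=\infty$, it occurs for some vacuum data when $Rf'>2f$ near $R_+$, and for a non-empty open set of data of each Bianchi type when $\liminf\lambda>0$.
\end{theorem}

It remains to show that (W) cannot be dropped. Suppose that it fails at an endpoint $\phi_e\in(0,\infty)$ of $J$. By convexity, $U$ is bounded near $\phi_e$. Start a flat, vacuum FLRW solution at a distance $L$ in $\chi$ from the endpoint, moving toward it. While $\chi'$ keeps its sign,
\be
\left|\frac{d\cH}{d\chi}\right|=\frac34|\chi'|\le\frac32\cH\,,
\ee
so $\cH\ge\cH_0e^{-3L/2}$. For large $\cH_0$, the quantity $\chi'^2=4\cH^2-2U/3$ stays above a positive constant. The solution therefore reaches the boundary of the theory in finite time, with $\KT$ bounded away from zero. Together with Theorem~\ref{thm1}, this gives the criterion.

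\begin{corollary}\label{cor1}
Let $f$ satisfy {\rm(F)} and, if $\phi_+=\infty$, suppose that $\ell$ exists. All expanding Bianchi I--VIII universes obeying {\rm(M)} exist for all future times and cool to $\KT=0$ if and only if {\rm(W)} holds and either $\phi_+<\infty$ or $\ell\le0$.
\end{corollary}

The limit $\ell$ exists whenever $R_+<\infty$. It also exists for every $f$ built from real algebraic operations, exponentials, and logarithms, since such functions and their derivatives are eventually monotonic \cite{Hardy}.

We can now compare with Ref.~\cite{FN}.
\begin{itemize}
\item While $\dot R<0$, the estimate (\ref{est2}) gives $8\pi\KT\le\Theta/3$. These universes never enter the heating region $8\pi\KT>\Theta$ of Refs.~\cite{FG25,FN}.
\item If $\dot R\le0$ at all late times, fate (c) is excluded. Under (W), gravity then cools whatever the growth rate of $f$.
\item The source term identified in Ref.~\cite{FN} as cooling is the one with $Rf'>2f$. It does lower $\KT$ while $\dot R<0$, but it can then push $y$ through zero and raise $\KT$ again. Every solution that fails to cool in Theorem~\ref{thm1} is driven by this term. The theories with $f/R^2$ non-increasing at high curvature are the ones with no runaway.
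\end{itemize}

\section{Polynomial and power-law $f(R)$}
\label{sec:4}

For $f=R^n$ with $n>1$, we have $I=J=(0,\infty)$, $V\propto\phi^{n/(n-1)}$, and $\lambda=(1-2/n)\sqrt R$. Theorem~\ref{thm1} fixes the fate of every expanding universe.

\begin{itemize}
\item For $1<n<2$, $Rf'-2f$ is negative, so only fate (b) is possible. Gravity cools, although the coupling $1/\phi$ diverges.
\item For $n=2$, $U$ is a positive constant. The bound (\ref{friction}) applies to both $\chi$ and $-\chi$, so the field always freezes and the limit is de Sitter space. This extends the convergence to de Sitter space known for flat FLRW models (cf.\ Refs.~\cite{ALM,GF}).\footnote{Reference~\cite{FN} states that these de Sitter spaces are unstable. The stability condition quoted there, $f'^2-2ff''\ge0$, in fact holds with equality for $f=R^2$.}
\item For $n>2$, $Rf'=2f$ has no root and $V/\phi^2$ is unbounded as $\phi\to0$, so only fate (c) is possible. Since $\ell=\infty$, \emph{every} expanding universe has $\KT\to\infty$. The known Big Rip solutions \cite{NO} are examples.
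\end{itemize}

Similarly, a polynomial of degree at least three with positive leading coefficient has $\ell=\infty$. An open set of its expanding universes reaches infinite temperature, whatever the lower coefficients are. For flat FLRW models of $R+\alpha R^n$, this agrees with the runaway region found in Ref.~\cite{CS}.

\subsection{The borderline theories}

The threshold lies below the leading power of $f$. Consider
\be
f(R)=R+\alpha R^2-\beta R^2\big(R^2+M^2\big)^{(q-2)/2}\,,\qquad 1<q<2\,,
\ee
with positive $\alpha$, $\beta$, and $M$. The last term has a bounded second derivative, so $f''\ge\alpha$ everywhere when $\beta$ is small. Taking for $I$ the half-line on which $f'>0$, we have $J=(0,\infty)$ and $f(0)=0$, so (F) and (W) hold. At large $R$,
\be
\lambda\sim\frac{(2-q)\beta}{2\alpha}\,R^{\,q-3/2}\,.
\ee
Runaway solutions exist for all these $q$, and along them
\be
\KT\to
\begin{cases}
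0 & \text{if } q<3/2\,,\\[1mm]
\beta/(48\sqrt3\,\pi\alpha) & \text{if } q=3/2\,,\\[1mm]
\infty & \text{if } q>3/2\,.
\end{cases}
\ee
For $q<3/2$ gravity cools while $R$ and $\phi$ diverge. The condition $\KT\to0$ is thus strictly weaker than convergence to GR, even in theories that reduce to GR at low curvature.

An exact solution provides a check of Eq.~(\ref{final}). For positive constants $\nu$ and $c$, take the theory with potential
\be
V=6\phi\big(\nu+c\sqrt\phi\big)\big(2\nu+c\sqrt\phi\big)\,,\qquad R=12\nu^2+27\nu c\sqrt\phi+12c^2\phi\,.
\ee
Direct substitution shows that
\be
\phi=e^{\nu t}\,,\qquad H=\nu+c\,e^{\nu t/2}
\ee
is a flat, vacuum FLRW solution, of the Little Rip type \cite{BBM}. It has constant $\KT=\nu/(8\pi)$. On the other hand, $\lambda\sqrt R=12\nu^2+9\nu c\sqrt\phi$, so $\ell=3\sqrt3\,\nu/2$ and Eq.~(\ref{final}) returns the same value.

In this theory $\lambda>0$ and $R_->0$, which excludes fates (a) and (b). Every expanding universe therefore tends to $\KT=\nu/(8\pi)$. The states of constant nonzero $\KT$ reviewed in Ref.~\cite{FN} are unstable or unphysical. Here such a value is a global attractor, reached with a past-directed gradient.

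\subsection{Dark energy models}

The dark energy models listed in Ref.~\cite{FN} have $\phi_+=1$, so their behavior is decided by (W). For $f=R-\alpha R_s\ln(1+R/R_s)$ with positive $R_s$ and positive $\alpha\ne1$ \cite{MJWQ}, we have $J=(0,1)$, $R_-\neq0$, and
\be
V=\alpha R_s\left[\ln\Big(1+\frac R{R_s}\Big)-\frac{R}{R+R_s}\right].
\ee
This potential is non-negative and diverges as $R\to\infty$, so the field freezes in every expanding universe. In the models of Refs.~\cite{HS,Starobinsky07}, $V$ tends to a finite positive value as $R\to\infty$. Condition (W) fails, and the solutions constructed before Corollary~\ref{cor1} end at the curvature singularity described by Frolov \cite{Frolov}.

\section{Starobinsky gravity}
\label{sec:5}

For $f=R+\alpha R^2$ with $\alpha>0$, we have $J=(0,\infty)$, $R_-<0$, and $Rf'-2f=-R$. By Theorem~\ref{thm1}, every expanding universe freezes at $R_*=0$. Since $\Theta$ then tends to zero together with $\KT$, the recovery of Einstein cosmology depends on their ratio.

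It has long been known that the scalar field oscillates and behaves on average like dust \cite{Starobinsky80}. For flat FLRW universes, averaging places the threshold for a fluid to dominate it at $w=0$ \cite{BIT}. Rigorous results are available in flat vacuum models \cite{Rendall07,ACU}, and for a minimally coupled field with a fluid in flat FLRW \cite{AHU}. We now prove a cooling law that holds for all Bianchi types I--VIII and includes the coupling of $\phi$ to matter.

The argument applies to any $f$ obeying (F) and (W) with $0\in I$ and $f(0)=0$, and to any expanding solution that freezes at $R_*=0$. Dividing the action by a constant, we set $f'(0)=1$. The matter is a finite mixture of non-tilted fluids with constant $w_i\in[-1/3,1]$, possibly empty. In this section $C$ denotes positive constants that may depend on the solution.

\subsection{The cooling law}

Let $m^2=1/[3f''(0)]$, so that $U=\frac32m^2\chi^2+O(\chi^3)$. Let $b=a\sqrt\phi$, so that $b'=\cH b$, and $b\to\infty$ by (\ref{est4}). The energy
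\be
\epsilon=\tfrac34\chi'^2+\tfrac12U=3\cH^2-\cE
\ee
is comparable to $\chi'^2+m^2\chi^2$ at late times. Hence $\chi$ and $\chi'$ are $O(\sqrt\epsilon)$, and so $O(\cH)$, while $\cH\to0$ by Eq.~(\ref{level}).

Equations~(\ref{KG}) and (\ref{Hprime}) give
\be
\Big(\cH+\tfrac38\chi\chi'\Big)'=-\tfrac12\epsilon-\cD+O(\cH^3)\le-\cH^2+O(\cH^3)\,.
\ee
The bracket equals $\cH+O(\cH^2)$, and so $\cH\le C/\eta$.

Each fluid contributes to $\cE$ a term proportional to $b^{-3(1+w_i)}e^{(3w_i-1)\chi/2}$. It contributes to $\Sigma$ the same term multiplied by $(1-3w_i)/3$. Let $w$ be the smallest of the $w_i\ne1/3$ present, and set $r=b^{-3/2-3w}$. If there is no such fluid, set $r=0$. Then $r$ is non-increasing, $r\to0$, and
\be
|\Sigma|+\frac{|\Sigma'|}{\cH}\le Cb^{-3/2}r\le C\cH^2\,,\qquad \int_\eta^\infty\cH r\,d\eta\le2r(\eta)\,.
\label{source}
\ee

The energy obeys $\epsilon'=-\frac92\cH\chi'^2+\frac32\Sigma\chi'$. To remove the oscillating part of this derivative, define
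\be
\epsilon_1=\epsilon+\tfrac94\cH\chi\chi'-\tfrac32\Sigma\chi\,.
\ee
Using Eq.~(\ref{KG}), $\cH'=O(\cH^2)$, and $\chi U'=2U+O(\chi^3)$, we obtain
\begin{align}
\epsilon_1'&=-\tfrac94\cH\chi'^2-\tfrac34\cH\chi U'+\tfrac94(\cH'-3\cH^2)\chi\chi'+\big(\tfrac94\cH\Sigma-\tfrac32\Sigma'\big)\chi\nonumber\\
&=-3\cH\epsilon+O\big(\cH^2\epsilon+\cH\sqrt\epsilon\,b^{-3/2}r\big)\,.
\end{align}
In terms of $X=b^{3/2}\sqrt\epsilon$ and $Y=b^3\epsilon_1$, these relations read
\be
|Y-X^2|\le C(\cH X^2+rX)\,,\qquad |Y'|\le C\cH(\cH X^2+rX)\,.
\label{XY}
\ee
The first inequality gives $X^2\le2|Y|+Cr^2$ at late times. The second then gives $|Y'|\le C(\cH^2+\cH r)(1+|Y|)$, with an integrable coefficient. By Gr\"onwall's inequality, $Y$ is bounded and converges, and $X^2$ has the same limit. Thus there is a constant $A\ge0$ such that
\be
b^3\big(\chi'^2+m^2\chi^2\big)\to A^2\,.
\label{amp}
\ee

Suppose that $A>0$, and write $m\chi=\varrho\cos\theta$ and $\chi'=-\varrho\sin\theta$. Equations~(\ref{KG}), (\ref{source}), and (\ref{amp}) give $\chi''=-m^2\chi+o(\varrho)$. Hence $\theta'=m(\chi'^2-\chi\chi'')/\varrho^2\to m$.

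Suppose instead that $A=0$, and let $\bar X(\eta)$ be the supremum of $X$ on $[\eta,\infty)$. Integrating the second of Eqs.~(\ref{XY}) from infinity and using the first, we find $\bar X^2\le C(\bar X^2/\eta+r\bar X)$. Therefore $\bar X\le Cr$ at late times, and by (\ref{source})
\be
\sqrt\epsilon\le Cb^{-3/2}r\le C\cH^2\,.
\label{cold}
\ee
If the matter is traceless, then $r=0$ and $\chi$ vanishes at late times. Uniqueness for Eq.~(\ref{KG}) with $\Sigma=0$ then gives $R\equiv0$.

\subsection{Recovery of Einstein cosmology}

Since $H=h-y/2$, the ratio $\KT/\Theta$ tends to zero if and only if $y/h=\chi'/\cH$ does.

If $A=0$, then $\epsilon/\cH^2\to0$ by (\ref{cold}). If $a^3E\to\infty$, the same limit follows from (\ref{amp}) and $3\cH^2\ge\cE$. In both cases $\KT/\Theta\to0$ and $E/(3H^2)\to1$. The second limit is the Hamiltonian constraint of GR.

In the remaining case $A>0$, and $b^3\cE$ is bounded along some sequence $\eta_n\to\infty$. Within a bounded time after each $\eta_n$ there is an instant with $|\sin\theta|=1$. Because $|\cE'|\le8\cH\cE$, the quantity $b^3\cE$ is still bounded at these instants. There $\chi'^2/\cH^2=3\chi'^2/(\epsilon+\cE)$ exceeds a positive constant, so $\KT/\Theta$ does not tend to zero.

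Finally, we show that $A=0$ is exceptional in flat FLRW, open FLRW, and Bianchi I universes. We use the invariant area of minisuperspace, an idea that goes back to Ref.~\cite{GHS}. In these models the curvature and shear contribute to $\cE$ terms proportional to $b^{-2}$ and $b^{-6}$. Fix their coefficients and those of the fluids. Then $\cE$ is a function of $\chi$ and $b$, with $\partial_\chi\cE=-\frac32\Sigma$. Set $\Pi=b^3\chi'$ and use Eq.~(\ref{Econ}) to regard $\cH$ as a function of $\chi$, $\Pi$, and $b$. Equation~(\ref{KG}) becomes
\be
\frac{d\chi}{d\ln b}=\frac{\partial(4b^3\cH)}{\partial\Pi}\,,\qquad \frac{d\Pi}{d\ln b}=-\frac{\partial(4b^3\cH)}{\partial\chi}\,.
\ee
The evolution in $b$ therefore preserves area in the $(\chi,\Pi)$ plane.

For $\delta>0$, consider the points with $\chi$ in a fixed small neighborhood of zero and $b^3\epsilon\le\delta$. They satisfy $|\chi|\le C\delta^{1/2}b^{-3/2}$ and $|\Pi|\le C\delta^{1/2}b^{3/2}$, with $C$ depending only on $f$. They occupy an area at most $C\delta$, independently of $b$. Every solution with $A=0$ lies in this region for all large $b$. By Fatou's lemma, the initial data of these solutions have area at most $C\delta$, and $\delta$ is arbitrary.

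\begin{theorem}\label{thm2}
Under the hypotheses of this section, there is a constant $A\ge0$ such that
\be
8\pi\KT=a^{-3/2}\big[A\,|\sin\theta(t)|+o(1)\big]\,,\qquad \dot\theta\to m\,.
\ee
Moreover:
\begin{itemize}
\item[(a)] $\KT/\Theta\to0$ if and only if $A=0$ or $a^3E\to\infty$. In that case $E/(3H^2)\to1$.
\item[(b)] In vacuum or with radiation alone, $A=0$ only for the exact GR solutions with $R\equiv0$.
\item[(c)] In flat FLRW, open FLRW, and Bianchi I universes, the initial data with $A=0$ have Lebesgue measure zero.
\end{itemize}
\end{theorem}

In Starobinsky gravity this applies to every expanding universe with such matter. Open FLRW universes, and universes containing a fluid with $w<0$, have $a^3E\to\infty$ and recover the Einstein constraint. In flat FLRW and Bianchi I universes with all $w_i\ge0$, the product $a^3E$ is bounded. Almost all of these cool to zero without $\KT/\Theta$ tending to zero. For a flat radiation universe, the only exceptions are the exact solutions of Barrow and Ottewill \cite{BO}. Whenever $A>0$, $\dot R$ changes sign infinitely often, so the monotonic approach to $R=0$ considered in Ref.~\cite{FN} can occur only if $A=0$.

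\section{Conclusions}
\label{sec:6}

Three notions of convergence to GR must be kept apart in $f(R)$ cosmology. Vanishing temperature is the weakest, and it is governed by $\ell$, with threshold $\alpha R^2-\beta R^{3/2}$. The absence of runaways of the gravitational coupling is governed by the sign of $Rf'-2f$ at high curvature, with threshold $R^2$. The recovery of the Einstein constraint near a Minkowski vacuum is governed, apart from exceptional solutions, by whether matter, shear, and curvature together dilute more slowly than dust.

These results have limits. We have not treated positive spatial curvature or negative potentials, for which recollapse is possible. The criterion does not decide the case in which $\lambda$ oscillates with $\liminf\lambda\le0<\limsup\lambda$ and runaways exist. The runaways that fail to cool have $\dot\phi>0$. For them, Eq.~(\ref{final}) is an exact statement about the variation of the gravitational coupling, but reading it as a temperature is subject to the reservation of Ref.~\cite{GGF}.

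\appendix
\section{The evolution equations}
\label{app}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $n^a$ be the unit normal to the homogeneous slices. We have $\Box\phi=-\ddot\phi-3H\dot\phi$, $T=3P-\rho$, and $G_{ab}n^an^b=3H^2-\sigma^2-\kappa$. The normal-normal component of Eq.~(\ref{field}) is then Eq.~(\ref{con}). The trace equation is Eq.~(\ref{heat}), since $y+3H=3h-y/2$.

The geometric identity $R=6\dot H+12H^2+2\sigma^2-2\kappa$ gives $\dot H$. Adding $\dot y/2$ and using $(Rf'-2f)/f'=2V/\phi-R$, we find
\be
\dot h=-2H^2-\frac32Hy-\frac{y^2}{2}+\frac{V}{3\phi}+\frac{\kappa-\sigma^2}{3}+\frac{\mu-3p}{6}\,.
\ee
Eliminating $V$ with Eq.~(\ref{con}) yields $\dot h=Hy/2-y^2/2-D$, which is Eq.~(\ref{hdot}).

Next, differentiate $E=3h^2-3y^2/4-V/(2\phi)$, using $d(V/\phi)/dt=y(R-V/\phi)$ together with Eqs.~(\ref{heat}) and (\ref{hdot}). The result is
\be
\dot E=yE-6hD-\frac y2(\mu-3p)\,.
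\ee
This gives Eq.~(\ref{Eprime}) directly. It also gives Eq.~(\ref{Edot}), because $E-3D-(\mu-3p)/2=-\mu-2\sigma^2$. Equations~(\ref{Econ})--(\ref{Hprime}) follow from $\chi'=y/\sqrt\phi$, $\chi''=(\dot y-y^2/2)/\phi$, and $\cH'=(\dot h-hy/2)/\phi$.

\end{document}
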